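\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\pts}{\mathcal P}
\newcommand{\vars}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\vb}{\mathbf V}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of a General Incidence Bound in $\RR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Do and Sheffer on incidences between points and $k$-dimensional varieties in $\RR^d$, with all of its exponents and in its full range of parameters.

The proof is based on passing to a \emph{densest subset} of the points. One polynomial partition shows that such a subset is either small or concentrated on a variety of lower dimension. Using this fact at most $d$ times gives the theorem. There is no induction on the number of points or varieties, and the only incidence estimate we need is the trivial one.
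\end{abstract}

\section{Introduction}

Incidence problems ask how often points can lie on geometric objects. For a finite set $\pts$ of points and a finite set $\vars$ of varieties in $\RR^d$, the \emph{incidence graph} joins $p\in\pts$ to $h\in\vars$ whenever $p\in h$, and $I(\pts,\vars)$ is its number of edges. We say that this graph is \emph{$K_{s,t}$-free} if no $s$ points of $\pts$ lie on $t$ common varieties of $\vars$.

For $m$ points and $n$ bounded-degree varieties of dimension $k$ with a $K_{s,t}$-free incidence graph, polynomial partitioning suggests a bound with the leading term
\[ m^{\frac{sk}{sd-d+k}+\eps}\,n^{\frac{sd-d}{sd-d+k}}. \]
Such a bound was proved by Solymosi and Tao \cite{ST12} for transverse varieties with $k=d/2$, by Fox, Pach, Sheffer, Suk, and Zahl \cite{FPSSZ17} for $k=d-1$, and by Sharir, Sheffer, and Solomon \cite{SSS16} for curves that do not cluster in low-degree varieties. Do and Sheffer \cite{DS18} then obtained one for every $k$.

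Their statement requires two definitions. Let $R_{k,d}$ consist of the integer pairs $(k',d')$ with $1\le k'\le k$ and $2\le d'\le d$ whose \emph{dimension ratio} $k'/d'$ lies strictly between $k/d$ and $1$. Let $S_{k,d}$ consist of the \emph{significant sequences} that start at $(k,d)$. These are the sequences of integer pairs $\sigma=((k_0,d_0),\ldots,(k_u,d_u))$, with $u\ge0$, such that
\[ k=k_0\ge\cdots\ge k_u\ge1,\qquad d=d_0>\cdots>d_u\ge2,\qquad \frac{k_0}{d_0}<\cdots<\frac{k_u}{d_u}<1. \]
Given such a sequence and parameters $q_{k',d'}$, we put $\rho_j=d_j/(d_j-k_j)$ and
\[ \rho_\sigma=\rho_u,\qquad
Q_\sigma=n^{\rho_0}\prod_{j=1}^u q_{k_j,d_j}^{\,\rho_j-\rho_{j-1}},\qquad
\theta_\sigma=\frac{s-1}{s\rho_\sigma-1}=\frac{(d_u-k_u)(s-1)}{sd_u-d_u+k_u}. \]

\begin{theorem}[Do and Sheffer \cite{DS18}]\label{th:main}
For all positive integers $k,d,s,t,D$ with $k<d$ and $s\ge2$, and all $\eps>0$, there is a constant $c$ with the following property. Consider a set $\pts$ of $m$ points in $\RR^d$ and a set $\vars$ of $n$ varieties in $\RR^d$, each of dimension at most $k$ and degree at most $D$, whose incidence graph is $K_{s,t}$-free. Suppose that whenever $(k',d')\in R_{k,d}$ and $U$ is a $d'$-dimensional variety of degree at most $c$, at most $q_{k',d'}$ varieties $h\in\vars$ satisfy $\dim(h\cap U)=k'$. Then
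\[ I(\pts,\vars)=O_{k,d,s,t,D,\eps}\Bigg(\sum_{\sigma\in S_{k,d}} m^{1-\theta_\sigma+\eps}\,Q_\sigma^{\theta_\sigma}+m+n\Bigg). \]
\end{theorem}

Since $1-\theta_\sigma=sk_u/(sd_u-d_u+k_u)$, this agrees term by term with \cite[Theorem 1.3]{DS18}.

The proof in \cite{DS18} carries the entire sum through two nested inductions, on $d$ and on $m+n$. Its base case is the planar case of the incidence theorem of \cite{FPSSZ17}. Its induction step uses the K\H{o}v\'ari--S\'os--Tur\'an theorem, H\"older's inequality for each sequence, a lemma that compares leading terms, and a case analysis that turns terms indexed by $S_{k',d'}$ into terms indexed by $S_{k,d}$.

We know of no other proof in this generality. With heavier algebraic tools, Walsh obtained bounds without the $\eps$ for hypersurfaces \cite{Walsh20} and for curves \cite{Walsh19}, and Tidor and Yu \cite{TY24} did so for semialgebraic graphs. Lewko's recent proof of the Szemer\'edi--Trotter theorem \cite{Lewko26} avoids partitioning, but concerns lines in the plane.

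\parag{Our proof.}
We derive Theorem \ref{th:main} from one lemma, in which $s$, $t$, the parameters $q_{k',d'}$, and the significant sequences do not appear. For a set $\B$ of varieties and a set $X$ of points, let $\B(X)$ be the set of members of $\B$ that contain a point of $X$. We think of $|X|/|\B(X)|^\gamma$ as the \emph{density} of $X$.

\begin{lemma}[Densest subset lemma]\label{le:dense}
For all real $\gamma>\rho>1$ and positive integers $d,D,E$, there is an integer $C=C(d,D,E,\rho,\gamma)$ with the following property. Let $W\subseteq\RR^d$ be an irreducible variety of dimension $e\ge1$ and degree at most $E$. Let $\B$ be a finite set of varieties of degree at most $D$, with $\dim(h\cap W)\le(1-1/\rho)e$ for all $h\in\B$. Let $A\subset W$ be a finite set of at least $M\ge1$ points, each lying on some member of $\B$.

If $X$ maximizes $|X|/|\B(X)|^\gamma$ among the subsets of $A$ with at least $M$ points, then
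\[ |X|\le C\big(M+|X\cap U|\big) \]
for some irreducible variety $U\subset W$ of dimension less than $e$ and degree at most $C$.
\end{lemma}

The lemma lets us move to a variety of lower dimension while losing only a constant factor in density. If the move increases the dimension ratio, we must increase the exponent in the density, and this costs exactly one of the factors of $Q_\sigma$. After at most $d$ moves the densest subset is small, and a trivial count bounds its density. The details are in Section \ref{sec:proof}.

\parag{Remarks.}
(i) In \cite{DS18} the varieties of $\vars$ are assumed to be irreducible. We do not need this. We also use the assumption involving $q_{k',d'}$ only for irreducible $U$.\\[2mm]
(ii) Several ingredients are borrowed. Descending through subvarieties and sorting $\vars$ by the dimension of the intersection follow \cite{DS18}. Partitions of constant degree go back to \cite{ST12}, and Guth \cite{Guth15} applied them to rich points of lines. Partitioning on a variety by means of a projection is due to Matou\v{s}ek and Pat\'akov\'a \cite{MP15}. Our last step, which sums bounds for the degrees of individual points, follows the planar argument in \cite[Section 3]{FPSSZ17}.\\[2mm]
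(iii) What we add is the extremal choice in Lemma \ref{le:dense} and the use of density to follow the descent. Choosing a subset with an extremal growth ratio is a familiar device elsewhere, for example in Petridis's proof of Pl\"unnecke's inequality \cite{Petridis12}.

\section{Preliminaries}\label{sec:prelim}

We begin with the trivial incidence bound.

\begin{lemma}\label{le:trivial}
If the incidence graph of $\pts$ and $\vars$ is $K_{s,t}$-free, then $I(\pts,\vars)\le s|\vars|+t|\pts|^s$.
\end{lemma}
\begin{proof}
Let $a_h=|\pts\cap h|$. Then $a_h\le s+\binom{a_h}{s}$. Since each $s$-element subset of $\pts$ lies on fewer than $t$ varieties, $\sum_{h\in\vars}\binom{a_h}{s}\le t|\pts|^s$.
\end{proof}

\parag{Varieties and partitioning.}
A \emph{variety} in $\RR^d$ is the common zero set of finitely many real polynomials, and $\vb(f)$ is the zero set of $f$. As in \cite{DS18}, a variety has \emph{degree} at most $E$ if polynomials of degree at most $E$ suffice to define it. Dimension and irreducibility are taken over $\RR$, and $\dim\emptyset=-1$. A variety of dimension $e$ is a smooth $e$-dimensional manifold near some of its points. A proper subvariety of an irreducible variety has a smaller dimension. For these facts, see \cite{BCR98}.

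We quote three standard tools, versions of which are also used in \cite{DS18}.

\begin{theorem}[Guth and Katz \cite{GK15}]\label{th:GK}
For every finite $X\subset\RR^e$ and integer $r\ge1$, there is a nonzero polynomial $g$ of degree at most $r$ such that each connected component of $\RR^e\setminus\vb(g)$ contains $O_e(|X|/r^e)$ points of $X$.
\end{theorem}

\begin{theorem}[Barone and Basu \cite{BB12}]\label{th:BB}
If $U\subseteq\RR^d$ is a variety of degree at most $E$ and $f$ is a polynomial of degree at most $r$, where $r\ge1$, then $U\setminus\vb(f)$ has $O_{d,E}(r^{\dim U})$ connected components.
\end{theorem}

\begin{theorem}[see Roy and Vorobjov \cite{RV02}]\label{th:components}
A variety of degree at most $E$ in $\RR^d$ is a union of $O_{d,E}(1)$ irreducible varieties, each of degree $O_{d,E}(1)$.\footnote{This also follows from the same statement over $\CC$ (see \cite[Section 4]{ST12}), which reduces it to sets $Y\cap\RR^d$ with $Y\subseteq\CC^d$ irreducible and of bounded degree. If $Y\cap\RR^d$ is Zariski dense in $Y$, then it is irreducible. Otherwise, replace $Y$ with $Y\cap\overline Y$ if $Y$ differs from its conjugate $\overline Y$, and with its singular locus if $Y=\overline Y$. This keeps all real points, keeps the degree bounded, and lowers the dimension, so we can repeat.}
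\end{theorem}

\section{The upper bound in $\RR^d$}\label{sec:proof}

We first prove the densest subset lemma. We then use it to bound the number of points that lie on many varieties, and deduce Theorem \ref{th:main} from that bound.

\begin{proof}[Proof of Lemma \ref{le:dense}]
Let $r$ be a large integer, to be fixed below. The hidden constants in this proof depend only on $d,D,E,\rho,\gamma$, and not on $r$.

\parag{Partitioning the points.}
Take a point near which $W$ is a smooth $e$-dimensional manifold. A generic linear map $\pi:\RR^d\to\RR^e$ is injective both on $X$ and on the tangent space at that point. In particular, $\pi(W)$ contains a nonempty open set. Apply Theorem \ref{th:GK} to $\pi(X)$ to get a polynomial $g$, and put $f=g\circ\pi$. Then $f$ does not vanish on all of $W$, so $\dim(W\cap\vb(f))<e$.

Let $\tau_1,\ldots,\tau_v$ be the connected components of $\RR^e\setminus\vb(g)$. By Theorem \ref{th:BB}, $v=O(r^e)$. Put
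\[ X_i=X\cap\pi^{-1}(\tau_i),\qquad x_i=\frac{|X_i|}{|X|},\qquad y_i=\frac{|\B(X_i)|}{|\B(X)|}. \]
For $h\in\B(X)$, the map $\pi$ sends each connected component of $(h\cap W)\setminus\vb(f)$ into a single $\tau_i$. So by Theorem \ref{th:BB}, $h$ meets $O(r^{e-e/\rho})$ of the sets $X_i$. Thus
\[ x_i=O(r^{-e})\qquad\text{and}\qquad \sum_{i=1}^v y_i=O(r^{e-e/\rho}). \]

\parag{Using the maximality of $X$.}
If $|X_i|\ge M$, then $X_i$ is no denser than $X$, which says that $x_i^{1/\gamma}\le y_i$. Hence
\[ \sum_{i:\,|X_i|\ge M}x_i\ \le\ \sum_{i=1}^v x_i^{1-1/\gamma}\,y_i\ =\ O\big(r^{e/\gamma-e/\rho}\big). \]
As $\gamma>\rho$, we can fix $r=O(1)$ so that this is at most $1/2$. The other sets $X_i$ have at most $vM$ points in total, so
\[ |X|/2\le vM+|X\cap\vb(f)|. \]
By Theorem \ref{th:components}, $W\cap\vb(f)$ is a union of $O(1)$ irreducible varieties of degree $O(1)$. Let $U$ be one that contains the most points of $X$. (If $W\cap\vb(f)$ is empty, let $U$ be any point of $W$.) Then $|X|=O(M+|X\cap U|)$.
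\end{proof}

From now on $\delta=\eps/s$, and hidden constants depend only on $k,d,s,t,D,\eps$. To specify the constant $c$ of Theorem \ref{th:main}, put
\[ E_0=1,\qquad E_{j+1}=\max_{\sigma\in S_{k,d}}C(d,D,E_j,\rho_\sigma,\rho_\sigma+\delta),\qquad c=\max\{E_1,\ldots,E_d\}. \]

\begin{theorem}\label{th:rich}
Let $\pts$ and $\vars$ satisfy the assumptions of Theorem \ref{th:main}, and let $M$ be an integer with $s\le M\le m$. If every point of $\pts$ lies on at least $(s+t)d^dM^{s-1}$ varieties of $\vars$, then
\[ m=O\big(n^\delta Q_\sigma M^{1-s\rho_\sigma}\big)\qquad\text{for some }\sigma\in S_{k,d}. \]
\end{theorem}

\begin{proof}
We proceed in rounds. Each round begins with an irreducible variety $W$ of some dimension $e\ge1$, a set $A\subseteq\pts\cap W$ with $|A|\ge M$, a set $\B\subseteq\vars$, and a sequence $\sigma\in S_{k,d}$ with last pair $(k_u,d_u)$. These satisfy the following.
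\begin{enumerate}[(a)]
\item Every point of $A$ lies on at least $(s+t)d^eM^{s-1}$ varieties of $\B$.
\item We have $e\le d_u$, and $\dim(h\cap W)\le (k_u/d_u)\,e$ for all $h\in\B$.
\item $\displaystyle \frac{|A|}{|\B|^{\rho_\sigma+\delta}}=\Omega\left(\frac{m}{n^\delta Q_\sigma}\right)$.
\end{enumerate}
For the first round we take $W=\RR^d$, $A=\pts$, $\B=\vars$, and $\sigma=((k,d))$. Every round either ends the proof or lowers $e$. So there are at most $d$ rounds, and we may lose a constant factor in (c) in each.

\parag{Moving to a subvariety.}
Since $k_u/d_u=1-1/\rho_\sigma$, properties (a) and (b) allow us to apply Lemma \ref{le:dense} with $\rho=\rho_\sigma$ and $\gamma=\rho_\sigma+\delta$. We get a densest subset $X\subseteq A$ and an irreducible variety $U\subset W$ of dimension $d'<e$. In round $j$ we take $E=E_{j-1}$, so $U$ has degree at most $E_j\le c$. As $A$ itself is a candidate for $X$, property (c) gives
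\begin{equation}\label{eq:density}
\frac{|X|}{|\B(X)|^{\rho_\sigma+\delta}}=\Omega\left(\frac{m}{n^\delta Q_\sigma}\right).
\end{equation}

Label each $p\in X\cap U$ with a most frequent value of $\dim(h\cap U)$ among the varieties $h\in\B$ through $p$. These values lie in $\{0,\ldots,d-1\}$. Let $k'$ be a most frequent label (or $0$ if $X\cap U$ is empty), let $A'$ be the set of points labeled $k'$, and let
\[ \B'=\{h\in\B(X)\ :\ \dim(h\cap U)=k'\}. \]
Every point of $A'$ lies on at least $(s+t)d^{e-1}M^{s-1}$ varieties of $\B'$. Also $|X\cap U|\le d|A'|$, so the lemma gives $|X|=O(M+|A'|)$.

\parag{The case $|A'|<M$.}
Here $|X|=O(M)$. Pick $M$ points of $X$. By (a) they form at least $(s+t)M^s$ incidences with $\B(X)$, and by Lemma \ref{le:trivial} they form at most $s|\B(X)|+tM^s$. Thus $|\B(X)|\ge M^s$. The left side of \eqref{eq:density} is therefore $O(M^{1-s\rho_\sigma})$, which proves the theorem.

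\parag{The case $|A'|\ge M$.}
Here $|A'|=\Omega(|X|)$ and $|\B'|\le|\B(X)|$. By \eqref{eq:density} and since $d'\le e-1$, the quadruple $(U,A',\B',\sigma)$ satisfies (a) and (c). In particular $|A'|\ge s$ and $|\B'|\ge t$. If $k'=d'$, then every member of $\B'$ would contain the irreducible variety $U$, and hence $A'$, giving a copy of $K_{s,t}$. So $k'<d'$, and $d'\ge1$.

If $k'/d'\le k_u/d_u$, then (b) holds as well, and we begin the next round with $(U,A',\B',\sigma)$.

Otherwise, let $\sigma'$ be $\sigma$ with $(k',d')$ appended. Property (b) for $W$ gives $k'\le k_u$ and $d'<d_u$, and we have $k_u/d_u<k'/d'<1$. Hence $\sigma'\in S_{k,d}$ and $(k',d')\in R_{k,d}$. As $U$ has degree at most $c$, it follows that $|\B'|\le q_{k',d'}$. Therefore
\[ \frac{|A'|}{|\B'|^{\rho_{\sigma'}+\delta}}\ \ge\ \frac{|A'|}{|\B'|^{\rho_\sigma+\delta}}\cdot\frac{1}{q_{k',d'}^{\,\rho_{\sigma'}-\rho_\sigma}}\ =\ \Omega\left(\frac{m}{n^\delta Q_{\sigma'}}\right). \]
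So $(U,A',\B',\sigma')$ satisfies (a), (b), and (c), and we begin the next round with it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Order the points as $p_1,\ldots,p_m$ so that $\lambda_1\ge\cdots\ge\lambda_m$, where $\lambda_i$ is the number of varieties through $p_i$. By Lemma \ref{le:trivial}, the points $p_i$ with $i^s\le n$ form at most $(s+t)n$ incidences in total.

Now fix $i$ with $i^s>n$. The same lemma, applied to $p_1,\ldots,p_i$, gives $i\lambda_i\le(s+t)i^s$. Let $M$ be the largest integer $M\ge0$ with $(s+t)d^dM^{s-1}\le\lambda_i$. Then $M\le i$ and $\lambda_i=O((M+1)^{s-1})$. If $M<s$, then $\lambda_i=O(1)$. Otherwise Theorem \ref{th:rich} applies to $\{p_1,\ldots,p_i\}$ and $\vars$, and gives $M^{s\rho_\sigma-1}=O(n^\delta Q_\sigma/i)$ for some $\sigma\in S_{k,d}$. We raise this to the power $\theta_\sigma=(s-1)/(s\rho_\sigma-1)$, which lies strictly between $0$ and $1$. Since $n^\delta\le i^{s\delta}\le m^\eps$, in both cases
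\[ \lambda_i=O\Bigg(1+m^\eps\sum_{\sigma\in S_{k,d}}\left(\frac{Q_\sigma}{i}\right)^{\theta_\sigma}\Bigg). \]
Summing over $i$ and using $\sum_{i\le m}i^{-\theta_\sigma}=O(m^{1-\theta_\sigma})$ completes the proof.
\end{proof}

The argument also shows what the exponents mean. A significant sequence lists the record values of the dimension ratio along a single chain of subvarieties. The factor $q_{k_j,d_j}^{\,\rho_j-\rho_{j-1}}$ is the cost of raising the exponent in the density at the $j$-th record. The exponent $\theta_\sigma$ comes from the last round, where $O(M)$ points meet at least $M^s$ varieties.

Finally, \cite[Theorem 3.1]{DS18} extends Theorem \ref{th:main} to points on an irreducible $d$-dimensional variety $W_0\subseteq\RR^{d^*}$. Our proof covers this too. Begin the first round with $W=W_0$, let $E_0$ bound the degree of $W_0$, and apply Lemma \ref{le:dense} in $\RR^{d^*}$. The constants then also depend on $d^*$ and $E_0$.

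\end{document}
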